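\documentclass{amsart}
\usepackage{amssymb}

\title[Densities of representing measures]{Dunkl Kernels, Folded Walks, and the Densities of Representing Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Dunkl kernel, intertwining operator, Opdam--Cherednik kernel, alcove walks, absolute continuity.}
\subjclass[2020]{Primary 33C52. Secondary 33C67, 05E05, 60J27.}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

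\def\F{\mathcal{F}}
\def\Orb{\mathcal{O}}
\def\E{\mathbf{E}}
\def\Pr{\mathbf{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{abstract}
By a theorem of R\"osler, the Dunkl kernel of a finite reflection group is the Laplace transform of a probability measure. R\"osler and de Jeu conjectured in 2002 that this measure is absolutely continuous at regular points, and Langen recently proved this for multiplicities greater than $1/2$. In a different area, Lenart showed that the alcove walk formula for Hall--Littlewood polynomials can be compressed, by grouping the walks into classes whose sums factor over columns. We apply this idea to a continuous version of alcove walks, and prove the conjecture for all finite reflection groups and all nonnegative multiplicities. At every point, regular or not, the measure is equivalent to Lebesgue measure on the convex hull of the orbit, and we determine exactly which $L^p$ spaces contain its density. At regular points we determine exactly which Sobolev spaces $W^{s,p}$, $p<\infty$, contain it. The same results hold for the Opdam--Cherednik kernel.
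\end{abstract}

\maketitle

\section{Introduction}

The Dunkl kernel $E(x,\lambda)$ plays the role of the exponential function in the analysis attached to a finite reflection group $W$ and a multiplicity function $k\ge0$ on its roots \cite{du89,du91}. R\"osler \cite{ro} proved that, as a function of $\lambda$, it is the Laplace transform of a probability measure $\mu_x$ carried by the convex hull of the orbit $Wx$. The corresponding statement for the trigonometric analogue, the Opdam--Cherednik kernel \cite{op95}, was recently proved by McSwiggen and Sahi \cite{ms}. These \emph{representing measures}, and their averages over $W$, include:
\begin{itemize}
\item the measures which express Dunkl's intertwining operator as $V_kf(x)=\int f\,d\mu_x$ \cite{du91,ro},
\item the Duistermaat--Heckman measures of compact Lie groups \cite{dh},
\item the measures whose Fourier transforms are the spherical functions of noncompact symmetric spaces \cite{fr},
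\item scaling limits of the coefficients of Heckman--Opdam and Macdonald polynomials \cite{ms,rv}.
\end{itemize}
We refer to \cite{rvs} for a recent survey.

R\"osler and de Jeu \cite{rdj} showed that $\mu_x$ has no atoms when $x$ is regular and $k\ne0$. They conjectured that, for regular $x$, it is absolutely continuous whenever the roots of positive multiplicity span the ambient space. Integral formulas are available in special cases, such as the group $S_3$ \cite{du95}, the dihedral groups \cite{dbl}, and the $W$-invariant functions of type $A$ \cite{saw}. For symmetric spaces, absolute continuity goes back to Flensted-Jensen and Ragozin \cite{fr}. A general statement was announced in \cite{tr}, but the later literature treats the conjecture as open. The best general result known to us is due to Langen \cite{lan}, who deduced the conjecture for $k>1/2$ from bounds on the Dunkl kernel. Concerning the support of $\mu_x$, Gallardo and Rejeb \cite{gr} proved that it contains $Wx$ when $k>0$.

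On the combinatorial side, Hall--Littlewood and Macdonald polynomials are sums over folded alcove walks, by the formulas of Schwer \cite{sch}, Ram \cite{ram}, and Ram and Yip \cite{ry}. Lenart \cite{len} found a way to \emph{compress} the Hall--Littlewood sum in type $A$. He cuts each walk into pieces indexed by the columns of a Young diagram, keeps a small amount of data from each piece, and groups together the walks with the same data, called a filling. The sum over one group then factors over the columns.

In this paper, we use compression to prove the conjecture of R\"osler and de Jeu. We write $\mu_x$ as the distribution of the endpoint of a randomly folded segment. We then cut the segment into columns of geometrically decreasing lengths, and group the walks by the roots along which they are folded in each column. The measure of a group is a convolution over the columns. A column with exactly one fold contributes a measure spread along a root direction, so that enough such columns produce a density, and further ones produce derivatives. Summing over the groups gives more than the conjecture asks for (Theorem \ref{main}). For every $x$, the measure $\mu_x$ is equivalent to Lebesgue measure on the orbit polytope, and its density lies in $W^{s,p}$ for all $s$ below an explicit threshold. The threshold is exact for regular $x$, and the resulting $L^p$ criterion is exact for all $x$. The rational and trigonometric kernels are treated together. In the Appendix we show that, in the rational case, the density is smooth away from finitely many hyperplanes.

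Besides Lenart's idea, we borrow the following. The differential system along a ray, on which our walk formula rests, is standard \cite{dj,op95,rdj}. Positive formulas for polynomials were used to obtain the positivity of $\mu_x$ in \cite{ms,rv}. In the rational case, the times our walk spends in its various directions form a Markovian stick-breaking measure, as studied in \cite{dls}. Finally, jump times are commonly used to produce densities for randomly switched systems \cite{bh,blmz}, and convolutions of measures on segments are familiar from the theory of box splines \cite{bhr}.

Two questions are left open: whether the Sobolev threshold is also exact at singular points when $s>0$, and whether the result of the Appendix holds in the trigonometric case.

\section{Preliminaries}

We fix notation for root systems and kernels, and then introduce the walks.

\subsection{Root systems and kernels}

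Let $V$ be a Euclidean space and $R\subset V$ a root system, which need not span $V$. Denote the positive roots by $R_+$, the reflections by $s_\alpha$, and the group they generate by $W$. Let $k:R\to[0,\infty)$ be $W$-invariant. We consider two cases simultaneously.
\begin{itemize}
\item In the \emph{rational case}, $R$ is reduced but need not be crystallographic. We set $g(u):=1$ and $\rho:=0$.
\item In the \emph{trigonometric case}, $R$ is crystallographic but need not be reduced. We set $g(u):=u/(1-e^{-u})$ and $\rho:=\frac12\sum_{\alpha\in R_+}k_\alpha\alpha$.
\end{itemize}
In both cases $g$ is smooth and positive on $\mathbb R$, and $g(0)=1$. The Dunkl operators, respectively the Cherednik operators, are given for $\xi\in V$ by
\begin{equation}\label{oper}
\mathcal D_\xi f(x):=\partial_\xi f(x)+\sum_{\alpha\in R_+}k_\alpha\ip{\alpha}{\xi}\,g(\ip{\alpha}{x})\,\frac{f(x)-f(s_\alpha x)}{\ip{\alpha}{x}}-\ip{\rho}{\xi}f(x)\,.
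\end{equation}

\begin{theorem}[\cite{du91,op93}, {\cite[Theorem 3.15]{op95}}]\label{kernel}
For each $\lambda\in V_{\mathbb C}$ there is a unique real-analytic function $G_\lambda$ on $V$ such that $G_\lambda(0)=1$ and $\mathcal D_\xi G_\lambda=\ip{\lambda}{\xi}G_\lambda$ for all $\xi$. In the rational case, $E(x,\lambda):=G_\lambda(x)$ extends to an entire function of both variables, and $E(x,\lambda)=E(\lambda,x)=E(wx,w\lambda)$ for $w\in W$.
\end{theorem}

The \emph{representing measure} $\mu_x$ is the compactly supported measure on $V$ such that
\[
G_\lambda(x)=\int e^{\ip{\lambda}{z}}\,d\mu_x(z)\qquad\text{for all }\lambda\in V_{\mathbb C}\,.
\]
It is unique by the injectivity of the Fourier transform. Its existence \cite{ms,ro} will also follow from Proposition \ref{walkform}.

The roots of positive multiplicity form a root system, and the other roots do not appear in \eqref{oper}. We discard the latter, and shrink $W$ accordingly. Thus, \emph{from now on $k_\alpha>0$ for all $\alpha\in R$}.

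Fix $x\in V$. We call $x$ \emph{regular} if it is orthogonal to no root. Let $\Orb:=Wx$, let $P$ be the convex hull of $\Orb$, let $x+L$ be its affine hull, and let $r:=\dim L$. The subspace $L$ is $W$-stable. If $r=0$ then $\mu_x$ is a point mass, so we assume $r\ge1$.

\begin{definition}
A \emph{flat} is a proper subspace $U$ of $L$ spanned by roots; we allow $U=0$, and compute codimensions in $L$. For $y\in\Orb$ and a flat $U$, let
\[
\kappa_y(U):=\sum_{\alpha\in R_+\setminus U,\ \ip{\alpha}{y}\ne0}k_\alpha\,.
\]
For $1\le p<\infty$, we write $\theta:=1-1/p$, and define the \emph{threshold}
\[
\tau_p(x):=\min_U\,\bigl(\kappa_x(U)-\theta\codim U\bigr)\,,
\]
where $U$ ranges over the finitely many flats.
\end{definition}

Clearly $\kappa_{wy}(wU)=\kappa_y(U)$. Hence $\gamma:=\kappa_y(0)$ does not depend on $y\in\Orb$, and
\begin{equation}\label{kappabd}
\kappa_y(U)\ge\tau_p(x)+\theta\codim U\qquad\text{for all $y\in\Orb$ and all flats $U$}\,.
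\end{equation}
If $x$ is regular, then $\gamma=\sum_{\alpha\in R_+}k_\alpha$.

\begin{lemma}\label{span}
For each $y\in\Orb$, the roots not orthogonal to $y$ span $L$. In particular, $\kappa_y(U)>0$ for every flat $U$, and $\tau_1(x)>0$.
\end{lemma}

\begin{proof}
Let $L'$ be the span of these roots. Each such root $\alpha$ is proportional to $s_\alpha y-y$, so $L'\subseteq L$. A reflection $s_\beta$ either fixes $y$, in which case it permutes these roots, or has $\beta\in L'$. In both cases it preserves $L'$ and maps $y$ into $y+L'$. So $y+L'$ is $W$-stable, and therefore contains $\Orb$.
\end{proof}

\subsection{Folded walks}

Our walks are parametrized by a time $t$ which \emph{decreases} from $1$ to $0$.

\begin{definition}
A word $T=(\beta_1,\ldots,\beta_n)$ in the positive roots is \emph{admissible} for $y\in\Orb$ if the points $y_0:=y$ and $y_j:=s_{\beta_j}y_{j-1}$ satisfy $y_j\ne y_{j-1}$ for $j=1,\ldots,n$. For $0<b<a\le1$, a \emph{walk on $(b,a]$ starting in direction $y$} consists of such a word and of \emph{folding times}
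\[
a=t_0>t_1>\cdots>t_n>t_{n+1}=b\,.
\]
Its \emph{direction} at time $t\in(t_{j+1},t_j]$ is $X_t:=y_j$.
\end{definition}

A walk describes the polygonal path $t\mapsto\int_t^aX_u\,du$. This path is obtained from a straight segment by reflecting its tail, at each time $t_j$, in a hyperplane orthogonal to $\beta_j$. This is how alcove walks are folded, except that a fold may now occur at any time.

Define the \emph{folding rates} by
\[
\omega_\alpha(t,y):=\frac{k_\alpha\,g(t\ip{\alpha}{y})}{t}\ \ \text{if }\ip{\alpha}{y}\ne0\,,\qquad \omega_\alpha(t,y):=0\ \ \text{otherwise}\,,
\]
and let $\omega(t,y):=\sum_{\alpha\in R_+}\omega_\alpha(t,y)$. Note that $t\,\omega(t,y)$ is smooth on $[0,1]$. The \emph{weight} of the walk above is
\begin{equation}\label{weight}
\prod_{j=1}^n\omega_{\beta_j}(t_j,y_{j-1})\ \prod_{j=0}^n\exp\Bigl(-\int_{t_{j+1}}^{t_j}\omega(t,y_j)\,dt\Bigr)\ dt_1\cdots dt_n\,.
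\end{equation}
This is the law of the Markov jump process on $\Orb$ with rates $\omega_\alpha$. So the weights have total mass $1$, and they are multiplicative under concatenation. Letting $b\to0$, we obtain a probability measure $\Pr$ on walks on $(0,1]$ starting in direction $x$, whose folding times accumulate only at $0$. We write $\E$ for the expectation. The \emph{endpoint} of such a walk is
\[
Z:=\int_0^1X_t\,dt\in P\,,
\]
and we denote its distribution by $\nu$.

\begin{proposition}[Walk formula]\label{walkform}
We have $G_\lambda(x)=\E\,e^{\ip{\lambda+\rho}{Z}}$. Equivalently, $d\mu_x(z)=e^{\ip{\rho}{z}}\,d\nu(z)$.
\end{proposition}

The proof is given in Section \ref{pfwalk}.

\begin{remark}
The following heuristic explains the rates; it is not used in any proof. Put $\mathsf q=e^{-\varepsilon}$ and $\mathsf t=\mathsf q^{k}$ in the Ram--Yip formula \cite{ry}. A fold at a level close to $u/\varepsilon$ then has weight close to $k\varepsilon/(1-e^{-u})$ or $k\varepsilon/(e^u-1)$, according to its sign. A long walk meets about $|\ip{\alpha}{y}|\,dt/\varepsilon$ hyperplanes orthogonal to $\alpha$ during the time $dt$. Taking $u=t|\ip{\alpha}{y}|$ gives the trigonometric rates.
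\end{remark}

\subsection{Sobolev spaces}

All functions and measures below live on translates of $L$, which we identify with $L$. For $s\ge0$ and $1\le p<\infty$, let $W^{s,p}$ be the Sobolev space on $L$; for $s\notin\mathbb Z$ this is the Slobodeckij space. Its norm is denoted by $\|\cdot\|_{s,p}$. Let $\Delta_\eta f(z):=f(z+\eta)-f(z)$. We use two standard facts, valid for any integer $m>s$; see \cite[Chapters 5 and 7]{af}. They are
\begin{align}
\|f\|_{s,p}&\le C\,\|f\|_{0,p}^{1-s/m}\,\|f\|_{m,p}^{s/m}&&\text{for }f\in W^{m,p}\,,\label{interp}\\
\|\Delta_\eta^mf\|_{0,p}&=o(|\eta|^s)\quad\text{as }\eta\to0&&\text{for }f\in W^{s,p}\,.\label{diff}
\end{align}
The second one follows from the bound $\|\Delta_\eta^mf\|_{0,p}\le C|\eta|^s\|f\|_{s,p}$ and the density of test functions. The total variation norm of a measure is denoted by $\|\cdot\|_{\mathrm{TV}}$.

\section{Compression of folded walks}

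\subsection{Cutting a walk into columns}

Fix parameters $0<a_0<1$ and $h>0$, and let $a_n:=a_0e^{-nh}$. We divide $(0,1]$ into the \emph{columns}
\[
I_0:=(a_0,1]\,,\qquad I_n:=(a_n,a_{n-1}]\quad(n\ge1)\,.
\]
Almost surely no fold occurs at any of the times $a_n$. The word of a walk is then a concatenation $T_0T_1T_2\ldots$, where $T_n$ lists the roots of the folds in $I_n$. A column $n\ge1$ is \emph{simple} if $T_n$ consists of exactly one root.

\subsection{The filling map}

Fix also an integer $m\ge0$. We read the columns $1,2,\ldots$ in order, and keep track of a flat $U$, which is initially $0$. When we meet a simple column whose root $\alpha$ is not in $U$, we \emph{mark} this column and replace $U$ by $U+\mathbb R\alpha$. If this makes $U$ equal to $L$, we say that a \emph{round} is complete, and reset $U$ to $0$. We stop when $m+1$ rounds are complete.

The roots of all folds lie in $L$, by Lemma \ref{span}. So each round marks $r$ columns, whose roots form a basis of $L$. We denote the marked columns by $n_1<\cdots<n_M$, where $M:=(m+1)r$, and we set $N:=n_M$.

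\begin{definition}
The \emph{filling} of a walk is the finite sequence $\sigma=(T_0,\ldots,T_N)$. Let $\F$ be the countable set of all sequences of words whose concatenation is admissible for $x$, and for which the above procedure stops exactly at the last word.
\end{definition}

A filling forgets all folding times, and everything that happens after column $N$. It does determine the direction in which the walk enters each of the columns $0,\ldots,N+1$. For $0\le n\le N$, consider the walks on $I_n$ with this initial direction and with word $T_n$. Let $\wt_n(\sigma)$ be their total weight, and let $\nu_{\sigma,n}$ be the distribution of $\int_{I_n}X_t\,dt$ under their normalized weights. Let $\nu_{\sigma,\infty}$ be the distribution of $\int_0^{a_N}X_t\,dt$ for a walk on $(0,a_N]$ which starts in the last direction of $\sigma$. We put
\[
\wt(\sigma):=\prod_{n=0}^N\wt_n(\sigma)\,,\qquad \nu_\sigma:=\nu_{\sigma,0}*\cdots*\nu_{\sigma,N}*\nu_{\sigma,\infty}\,.
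\]

In the rational case, \eqref{weight} equals $(b/a)^\gamma\prod_jk_{\beta_j}\,dt_j/t_j$. Integrating over the folding times gives the product
\[
\wt(\sigma)=a_N^{\gamma}\,\prod_{n=0}^N\Bigl(\frac{h_n^{|T_n|}}{|T_n|!}\prod_{\beta\in T_n}k_\beta\Bigr)\,,
\]
where $h_0:=\log(1/a_0)$ and $h_n:=h$ for $n\ge1$.

\begin{example}\label{ex}
Consider the rational case of type $A_2$, with $x=(1,0,-1)$, $m=0$, and $a_0=e^{-h}$. Write $ij$ for the root $e_i-e_j$. Here is a filling, with the marked columns underlined:
\[
\sigma=\bigl(\,\emptyset\ \big|\ 12,\,13\ \big|\ \underline{23}\ \big|\ 23\ \big|\ \emptyset\ \big|\ \underline{12}\,\bigr)\,.
\]
Its weight is $\frac12(kh)^5e^{-18kh}$. Column $3$ is simple, but it is not marked because its root is already in $U$. The folds in the marked columns change the direction by $(0,-1,1)$ and $(2,-2,0)$. So $\nu_{\sigma,2}*\nu_{\sigma,5}$ has a bounded density on a parallelogram with sides parallel to these vectors.
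\end{example}

\subsection{Compressing the walk formula}

We can now sum the walk formula class by class.

\begin{theorem}\label{compress}
Let $1\le p<\infty$ and $0\le s<m$, or let $s=m=0$.
\begin{enumerate}
\item Almost every walk has a filling, and
\begin{equation}\label{comp}
\nu=\sum_{\sigma\in\F}\wt(\sigma)\,\nu_\sigma\,.
\end{equation}
\item Each $\nu_\sigma$ has a density $D_\sigma$, and there is a constant $C$ independent of $\sigma$ such that
\[
\|D_\sigma\|_{s,p}\le C\,a_N^{-s}\prod_{i=1}^ra_{n_i}^{-\theta}\,.
\]
\item If $s<\tau_p(x)$, and if $a_0$ and $h$ are small enough, then
\[
\sum_{\sigma\in\F}\wt(\sigma)\,a_N^{-s}\prod_{i=1}^ra_{n_i}^{-\theta}<\infty\,.
\]
\end{enumerate}
\end{theorem}

This is proved in Section \ref{pfcomp}. It leads to our main result, which is proved in Section \ref{pfmain}.

\begin{theorem}\label{main}
In both the rational and the trigonometric case, the following hold.
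\begin{enumerate}
\item The measure $\mu_x$ has a density $D_x$ with respect to Lebesgue measure on $x+L$. This density vanishes outside $P$, and is bounded away from $0$ on compact subsets of the relative interior of $P$. In particular, $\mu_x$ is equivalent to Lebesgue measure on $P$, and its support is $P$.
\item Let $1\le p<\infty$ and $s\ge0$. If $s<\tau_p(x)$, then $D_x\in W^{s,p}$.
\item Conversely, assume that $D_x\in W^{s,p}$, and that either $s=0$ or $x$ is regular. Then $s<\tau_p(x)$.
\end{enumerate}
\end{theorem}

If $x$ is regular and the roots of positive multiplicity span $V$, then $L=V$ by Lemma \ref{span}. So part (1) contains the conjecture of R\"osler and de Jeu. For irreducible root systems the criteria take a very simple form.

\begin{corollary}\label{irred}
Let $R$ be irreducible of rank $r$, and let $x$ be regular. For $1\le p<\infty$, we have $D_x\in L^p$ if and only if $\gamma>r(1-1/p)$. The density is continuous on all of $x+L$ if and only if $\gamma>r$.
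\end{corollary}

\begin{example}
In the rational case of rank one, $D_1(z)$ is known to be proportional to $(1-z)^{k-1}(1+z)^k$ on $[-1,1]$ \cite{du91}. This function lies in $W^{s,p}$ exactly when $s<k-1+1/p$, in agreement with Theorem \ref{main}. In the setting of Example \ref{ex}, the flats are $0$ and the three root lines, so $\tau_p(x)=\min(3k-2\theta,\,2k-\theta)$.
\end{example}

The table below lists the conditions in Corollary \ref{irred} for some root systems with constant multiplicity $k$. In all cases $D_x$ exists for every $k>0$.
\[
\begin{array}{|c|c|c|c|}
\hline
R&|R_+|&D_x\in L^2&D_x\text{ continuous}\\ \hline
A_{n-1}&n(n-1)/2&k>1/n&k>2/n\\ \hline
D_n&n(n-1)&k>1/(2n-2)&k>1/(n-1)\\ \hline
F_4&24&k>1/12&k>1/6\\ \hline
E_8&120&k>1/30&k>1/15\\ \hline
H_3&15&k>1/10&k>1/5\\ \hline
\end{array}
\]

\section{The proof of Proposition \ref{walkform}}\label{pfwalk}

For $y\in\Orb$, let $f_y(t):=G_\lambda(ty)$, and write $\ell:=\lambda+\rho$. Evaluate the equation $\mathcal D_yG_\lambda=\ip{\lambda}{y}G_\lambda$ at the point $ty$. A root orthogonal to $y$ contributes nothing, since its difference quotient extends smoothly and its coefficient $\ip{\alpha}{y}$ is zero. For $t>0$ we obtain
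\[
f_y'(t)=\bigl(\ip{\ell}{y}-\omega(t,y)\bigr)f_y(t)+\sum_{\alpha\in R_+}\omega_\alpha(t,y)\,f_{s_\alpha y}(t)\,.
\]
Let $e_y(t,a):=\exp\int_t^a(\ip{\ell}{y}-\omega(u,y))\,du$. For $0<b<a\le1$, variation of constants gives
\[
f_y(a)=e_y(b,a)\,f_y(b)+\sum_{\alpha\in R_+}\int_b^ae_y(t,a)\,\omega_\alpha(t,y)\,f_{s_\alpha y}(t)\,dt\,.
\]

Fix $b$, and substitute this identity into itself repeatedly, starting with $y=x$ and $a=1$. The rates and the functions $f_y$ are bounded on $[b,1]$, so the remainder after $n$ steps is $O(C^n/n!)$. The term with $n$ integrations is an integral over the walks with $n$ folds. Its integrand is the weight \eqref{weight}, multiplied by $\exp\ip{\ell}{\int_b^1X_t\,dt}$ and by $f_{y_n}(b)$. Therefore
\[
G_\lambda(x)=\E\Bigl[\exp\Bigl\langle\ell,\int_b^1X_t\,dt\Bigr\rangle\,G_\lambda(bX_b)\Bigr]\,.
\]
As $b\to0$, the expression in brackets tends to $e^{\ip{\ell}{Z}}$ uniformly, because $\Orb$ is finite and $G_\lambda(0)=1$. \qed

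\section{The proof of Theorem \ref{compress}}\label{pfcomp}

In this section, constants may depend on $R,k,x,p,s,m,a_0,h$, but not on a filling or on a column. We begin with two lemmas about a single column.

\begin{lemma}\label{simple}
Suppose that column $n\ge1$ of $\sigma$ is simple, with root $\alpha$ and initial direction $y$. Let $\delta:=s_\alpha y-y$. Then $\nu_{\sigma,n}$ is a translate of the image, under $t\mapsto t\delta$, of a probability density $\psi$ on $\mathbb R$ satisfying
\[
\|\psi\|_\infty\le C/a_n\,,\qquad\|\psi'\|_{\mathrm{TV}}\le C/a_n\,.
\]
In particular, $\|\partial_\delta\nu_{\sigma,n}\|_{\mathrm{TV}}\le C/a_n$.
\end{lemma}

\begin{proof}
Write $a:=a_{n-1}=e^ha_n$. If the fold occurs at time $t$, then
\[
\int_{I_n}X_u\,du=(a-t)\,y+(t-a_n)\,s_\alpha y=t\delta+\text{constant}\,.
\]
Let $\psi$ be the density of $t$, and put $Q(t,y):=t\,\omega(t,y)$. By \eqref{weight}, the density of $u:=t/a$ on $[e^{-h},1]$ is proportional to
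\[
\frac{g(au\ip{\alpha}{y})}{u}\,\exp\Bigl(-\int_u^1Q(av,y)\,\frac{dv}{v}-\int_{e^{-h}}^uQ(av,s_\alpha y)\,\frac{dv}{v}\Bigr)\,.
\]
This is a smooth positive function of $(a,u)$ on the compact set $[0,1]\times[e^{-h},1]$, and there are finitely many pairs $(\alpha,y)$. So the normalized density of $u$ and its derivative are uniformly bounded on $[e^{-h},1]$. Extending by zero adds two bounded jumps. Rescaling by $a$ gives the bounds on $\psi$. Finally, $\partial_\delta\nu_{\sigma,n}$ is a translate of the image of the measure $\psi'$.
\end{proof}

Let $Q_0$ be the maximum of $t\,\omega(t,y)$ over $t\in[0,1]$ and $y\in\Orb$. Let $g_0$ be the minimum of $g(t\ip{\alpha}{y})$ over $t\in[0,a_0]$, $\alpha\in R_+$, and $y\in\Orb$. Thus $g_0>0$, and $g_0\to1$ as $a_0\to0$.

\begin{lemma}\label{mark}
Condition on the walk up to the beginning of column $n\ge1$. Suppose that the procedure has not stopped, that the current flat is $U$, and that the current direction is $y$. Then column $n$ is marked with probability at least $h\,g_0\,e^{-hQ_0}\,\kappa_y(U)$.
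\end{lemma}

\begin{proof}
Let $\alpha\in R_+\setminus U$ with $\ip{\alpha}{y}\ne0$. By \eqref{weight}, the probability that $T_n=(\alpha)$ is at least
\[
e^{-hQ_0}\int_{I_n}k_\alpha\,g_0\,\frac{dt}{t}=h\,g_0\,e^{-hQ_0}\,k_\alpha\,.
\]
These events are disjoint, and each of them causes the column to be marked.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{compress}}]
(1) By Lemmas \ref{span} and \ref{mark}, the conditional probability of marking a column is bounded away from $0$ until the procedure stops. So it stops almost surely.

Fix $\sigma\in\F$. A walk has filling $\sigma$ exactly when its words in the columns $0,\ldots,N$ are those of $\sigma$. Such a walk is specified by choosing, independently, its folding times in each of these columns and its continuation on $(0,a_N]$. Its weight is the product of the weights of these pieces, and its endpoint is the sum of their contributions. Hence the class has total weight $\wt(\sigma)$, and the distribution of $Z$ on it is $\nu_\sigma$. Summing over $\sigma$ gives \eqref{comp}.

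(2) For $j=0,\ldots,m$, let $\pi_j$ be the convolution of the $r$ measures $\nu_{\sigma,n}$ marked in round $j+1$. Then
\[
\nu_\sigma=\pi_0*\pi_1*\cdots*\pi_m*\pi\,,
\]
where $\pi$ is a probability measure. The vectors $\delta$ that Lemma \ref{simple} attaches to the marked columns of one round form a basis of $L$. They are differences of points of $\Orb$, so only finitely many such bases occur.

Up to translation, $\pi_0$ is the image of a product of $r$ densities $\psi$ under the linear isomorphism given by such a basis. So it has a density bounded by $CA$, where $A:=\prod_{i\le r}a_{n_i}^{-1}$. This density has integral $1$, so its $L^p$ norm is at most $CA^\theta$. Convolution with a probability measure does not increase $L^p$ norms. Hence $D_\sigma$ exists, and
\[
\|D_\sigma\|_{0,p}\le CA^\theta\,.
\]

Now let $\xi\in L$ be a unit vector, and let $1\le j\le m$. Expand $\xi$ in the basis belonging to $\pi_j$; the coefficients are bounded. Let each derivative $\partial_\delta$ act on its own factor of $\pi_j$. By Lemma \ref{simple},
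\[
\|\partial_\xi\pi_j\|_{\mathrm{TV}}\le C/a_N\,.
\]
To differentiate $D_\sigma$ up to $m$ times, we let the successive derivatives act on $\pi_1,\pi_2,\ldots$, one on each. Young's inequality gives
\[
\|D_\sigma\|_{m,p}\le CA^\theta a_N^{-m}\,.
\]
The required bound follows from \eqref{interp}.

(3) Let $n_0:=0$, and let $d_j:=n_j-n_{j-1}$ for $1\le j\le M$. Set
\[
c_j:=s+\theta(r-j+1)\ \ \text{for }j\le r\,,\qquad c_j:=s\ \ \text{for }j>r\,.
\]
Then $sN+\theta(n_1+\cdots+n_r)=\sum_jc_jd_j$. So the sum to be estimated equals
\begin{equation}\label{expect}
a_0^{-s-r\theta}\ \E\prod_{j=1}^Me^{hc_jd_j}\,.
\end{equation}

Put $\varepsilon:=(\tau_p(x)-s)/2>0$. Choose $a_0$ and $h$ so small that
\[
g_0\,e^{-hQ_0}\,\kappa_y(U)\ge\kappa_y(U)-\varepsilon
\]
for all of the finitely many pairs $(y,U)$. While the procedure looks for the $j$th marked column, its flat $U$ does not change, and $c_j\le s+\theta\codim U$. By \eqref{kappabd}, we have $\kappa_y(U)\ge c_j+2\varepsilon$, whatever the current direction $y$ is. By Lemma \ref{mark}, each column examined during this search is marked with conditional probability at least $h(c_j+\varepsilon)$.

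Let $\mathcal H_{j-1}$ denote the history of the walk up to the end of column $n_{j-1}$. It follows that
\[
\Pr(d_j\ge d\mid\mathcal H_{j-1})\le e^{-(d-1)h(c_j+\varepsilon)}\qquad(d\ge1)\,,
\]
and therefore
\[
\E\bigl[e^{hc_jd_j}\mid\mathcal H_{j-1}\bigr]\le\sum_{d\ge1}e^{hc_jd}\,e^{-(d-1)h(c_j+\varepsilon)}=\frac{e^{hc_j}}{1-e^{-h\varepsilon}}\,.
\]
Applying this for $j=M,M-1,\ldots,1$ shows that \eqref{expect} is finite.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{pfmain}

By Proposition \ref{walkform}, the measures $\mu_x$ and $\nu$ differ by a smooth positive factor, and both are carried by the compact set $P$. So it suffices to prove the theorem for $\nu$. We need two lower bounds. Both come from keeping only some of the walks.

\begin{lemma}\label{interior}
Every point $z$ in the relative interior of $P$ has a neighborhood in $x+L$ on which $\nu$ dominates a positive multiple of Lebesgue measure.
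\end{lemma}

\begin{proof}
The point $z$ is a convex combination of all the points of $\Orb$ with strictly positive coefficients. Since reflections generate $W$, there is an admissible word $T$ whose directions $y_0=x,y_1,\ldots,y_n$ include every point of $\Orb$. For $1>t_1>\cdots>t_n>0$, with $t_0:=1$ and $t_{n+1}:=0$, let
\[
\Phi(t):=\sum_{j=0}^n(t_j-t_{j+1})\,y_j=x+\sum_{j=1}^nt_j\,(y_j-y_{j-1})\,.
\]
Dividing the coefficient of each point among its occurrences in the list, we find $t^*$ in this open simplex with $\Phi(t^*)=z$.

Let $B$ be a closed ball around $t^*$ inside the open simplex. The affine map $\Phi$ sends $\mathbb R^n$ onto $x+L$. So the image of Lebesgue measure on $B$ dominates a positive multiple of Lebesgue measure on some ball of radius $2\varepsilon$ around $z$. Choose $b>0$ such that $b\diam P<\varepsilon$ and $b<t_n$ on $B$.

Keep only the walks whose word on $(b,1]$ is $T$, and whose folding times there form a point $t\in B$. The density \eqref{weight} of $t$ is bounded away from $0$ on $B$. The endpoint is $\Phi(t)+Y$, where $Y:=\int_0^b(X_u-y_n)\,du$. On this set of walks, $Y$ is independent of $t$, lies in $L$, and satisfies $|Y|<\varepsilon$. This gives the claim on the ball of radius $\varepsilon$ around $z$.
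\end{proof}

For a flat $U$, let
\[
P_\varepsilon(U):=\{z\in P\::\:\dist(z,x+U)\le\varepsilon\}\,.
\]
Its volume in $x+L$ is $O(\varepsilon^{\codim U})$.

\begin{lemma}\label{slab}
There is $c>0$ such that $\nu(P_\varepsilon(U))\ge c\,\varepsilon^{\kappa_x(U)}$ for all small $\varepsilon>0$.
\end{lemma}

\begin{proof}
Let $b:=\varepsilon/\diam P$. Keep only the walks all of whose folds in $(b,1]$ have their roots in $U$. For $t>b$, such a walk has $X_t=wx$, where $w$ is a product of reflections in roots of $U$. Hence $X_t\in x+U$ and $wU=U$. The first fact shows that the endpoint lies in $P_\varepsilon(U)$. The second shows that $\kappa_{X_t}(U)=\kappa_x(U)$.

Since $g$ is smooth and $g(0)=1$, it follows that
\[
\sum_{\alpha\in R_+\setminus U}\omega_\alpha(t,X_t)\le\frac{\kappa_x(U)}{t}+C\qquad(b<t\le1)\,.
\]
Compare \eqref{weight} with the weight of the same walk for the process in which the rates of the roots outside $U$ are set to zero. The ratio is at least $e^{-C}b^{\kappa_x(U)}$, and the latter weights have total mass $1$.
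\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
(1) By parts (1) and (2) of Theorem \ref{compress}, the measure $\nu$ is a countable sum of absolutely continuous measures. So it has a density $D=\sum_\sigma\wt(\sigma)D_\sigma$. The remaining assertions follow from Lemma \ref{interior}, since the boundary of $P$ has measure zero.

(2) Take an integer $m>s$, and take $a_0$ and $h$ small. By parts (2) and (3) of Theorem \ref{compress}, the series for $D$ converges absolutely in $W^{s,p}$.

(3) Let $U$ be a flat at which the minimum defining $\tau_p(x)$ is attained. Lemma \ref{slab} and H\"older's inequality give
\begin{equation}\label{holder}
c\,\varepsilon^{\kappa_x(U)}\le C\,\varepsilon^{\theta\codim U}\,\|D\|_{L^p(P_\varepsilon(U))}\,.
\end{equation}
It is thus enough to show that the last norm is $o(\varepsilon^s)$, since this forces $\kappa_x(U)>s+\theta\codim U$. For $s=0$, this holds because $p<\infty$ and the volume of $P_\varepsilon(U)$ tends to $0$.

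Now let $x$ be regular. Choose a unit vector $\xi\in L$ orthogonal to $U$. By regularity, $\kappa_x(wU)=\kappa_x(U)$ for all $w\in W$. Replacing $(U,\xi)$ by a suitable $(wU,w\xi)$, we may assume that $\xi$ lies in the closure of the chamber containing $x$. Then $\ip{wx}{\xi}\le\ip{x}{\xi}$ for all $w$, so $\ip{z}{\xi}\le\ip{x}{\xi}$ on $P$.

On the other hand, $\ip{z}{\xi}\ge\ip{x}{\xi}-\varepsilon$ for $z\in P_\varepsilon(U)$. So for such $z$, none of the points $z+2j\varepsilon\xi$ with $j\ge1$ lies in $P$. For an integer $m>s$, we conclude that
\[
|D|=|\Delta_{2\varepsilon\xi}^mD|\qquad\text{on }P_\varepsilon(U)\,.
\]
By \eqref{diff}, the norm in \eqref{holder} is $o(\varepsilon^s)$.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{irred}}]
Here $L$ is the span of $R$. Let $\Pi_\alpha$ be the orthogonal projection of $L$ onto $\mathbb R\alpha$. The symmetric operator $\sum_{\alpha\in R_+}k_\alpha\Pi_\alpha$ commutes with $W$ and has trace $\gamma$. By irreducibility, it is the scalar $\gamma/r$. Multiply it by the orthogonal projection onto $L\cap U^\perp$ and take traces. A root in $U$ contributes $0$, and any other root $\alpha$ contributes at most $k_\alpha$. Hence
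\[
\kappa_x(U)\ge\frac{\gamma}{r}\codim U\,,
\]
with equality for $U=0$. So $\tau_p(x)>0$ if and only if $\gamma>\theta r$, which gives the first assertion.

If $\gamma>r$, the same inequality shows that $\tau_p(x)\ge\gamma/r-1>0$ for all $p$. Choose $p$ and $s$ with $r/p<s<\gamma/r-1$. Then $D_x\in W^{s,p}$, and this space embeds in the continuous functions. Conversely, a continuous density vanishes at the vertex $x$ of $P$, so $\nu(P_\varepsilon(0))=o(\varepsilon^r)$. Lemma \ref{slab} then gives $\gamma>r$.
\end{proof}

\begin{remark}
Theorem \ref{main} also holds for the average $|W|^{-1}\sum_w\mu_{wx}$, which represents the generalized Bessel function, respectively the Heckman--Opdam hypergeometric function. Parts (1) and (2) follow by summation, since $\tau_p$ is constant on $\Orb$. The proof of part (3) uses only that the measure is carried by $P$ and satisfies the bound in Lemma \ref{slab}.
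\end{remark}

\section{Appendix: The location of the singularities}

The obstructions to regularity found above lie on the affine subspaces $y+U$, where $y\in\Orb$ and $U$ is a flat. We call them \emph{walls}. In the rational case there are no other singularities.

\begin{theorem}
In the rational case, $D_x$ is $C^\infty$ on the complement of the walls in $x+L$.
\end{theorem}

We use microlocal elliptic regularity \cite[Theorem 18.1.31]{ho}, in the following form. Let $A$ be a differential operator of order $n$ with smooth coefficients. If a distribution $u$ is in $H^s$ at a nonzero covector $(z_0,\zeta)$, then $Au$ is in $H^{s-n}$ there. The converse holds if the principal symbol of $A$ does not vanish at $(z_0,\zeta)$.

\begin{proof}
Let $z_0\in x+L$ lie on no wall, and let $0\ne\zeta\in L$. Let $U$ be the flat spanned by the roots in $L$ which are orthogonal to $\zeta$. Since $z_0-y\notin U$ for all $y\in\Orb$, we can choose $\xi\in L\cap U^\perp$ such that $\ip{z_0-y}{\xi}\ne0$ for all $y\in\Orb$. Let $S$ be the set of positive roots not orthogonal to $\xi$. As $L$ is $W$-stable, every root lies in $L$ or is orthogonal to it. Hence $S\subset L\setminus U$, and no root in $S$ is orthogonal to $\zeta$.

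By the symmetries in Theorem \ref{kernel}, the Dunkl equation in the variable $\lambda$ reads
\[
\int\ip{z-y}{\xi}\,e^{\ip{\lambda}{z}}\,d\mu_y(z)+\sum_{\alpha\in S}k_\alpha\ip{\alpha}{\xi}\,\frac{E(y,\lambda)-E(s_\alpha y,\lambda)}{\ip{\alpha}{\lambda}}=0\,.
\]
Multiply by $\prod_{\beta\in S}\ip{\beta}{\lambda}$ and invert the Laplace transform. For each $y\in\Orb$, we obtain the following identity of distributions on $x+L$:
\[
\Bigl(\prod_{\beta\in S}\partial_\beta\Bigr)\bigl(\ip{z-y}{\xi}\,\mu_y\bigr)=\sum_{\alpha\in S}k_\alpha\ip{\alpha}{\xi}\Bigl(\prod_{\beta\in S\setminus\{\alpha\}}\partial_\beta\Bigr)(\mu_y-\mu_{s_\alpha y})\,.
\]
The operator on the left has order $|S|$, and its principal symbol does not vanish at $(z_0,\zeta)$. The operators on the right have order $|S|-1$. So if all the $\mu_y$ are in $H^s$ at $(z_0,\zeta)$, then they are all in $H^{s+1}$ there. Being finite measures, they are in $H^s$ for $s<-r/2$, and hence they are in $H^s$ at $(z_0,\zeta)$ for every $s$. Since $z_0$ and $\zeta$ were arbitrary, the theorem follows.
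\end{proof}

\end{document}
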